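\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\I{{\mathcal I}}
\def\M{{\mathcal M}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Hom}{Hom}

\title{Strongly orbital spaces without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A topological vector space is strongly orbital if it is the linear span of a dense orbit of a continuous linear operator. Shkarin obtained a complete locally convex example from the Continuum Hypothesis and asked whether the hypothesis is needed. It is not: every complete locally convex space of countable dimension is complemented in a complete strongly orbital one. This follows from a characterization. The countable direct sum of copies of a countably dimensional locally convex space $E$ is always orbital, and it is strongly orbital exactly when some linearly independent subset of $E$ is not closed.

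For these sums, and for all metrizable locally convex spaces of countable dimension, we determine which linear maps are algebraically similar to an operator with no non-trivial closed invariant subsets. We also prove Shkarin's conjecture on the number of non-isomorphic dense countably dimensional subspaces of a Fr\'echet space.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$, topologies are Hausdorff, $\N=\{1,2,\dots\}$ and $\Z_+=\{0,1,\dots\}$. A vector space is {\it countably dimensional} if its Hamel bases have cardinality $\aleph_0$. We write $X'$ for the dual of a topological vector space $X$, $L(X)$ for its continuous linear operators and $GL(X)$ for those which have a continuous inverse. The locally convex direct sum of a sequence of copies of a locally convex space $E$ is denoted by $E^{(\N)}$.

A vector $x$ is {\it hypercyclic} for $T\in L(X)$ if its orbit $\{T^nx:n\in\Z_+\}$ is dense. We call $T$ {\it hypertransitive} if all non-zero vectors are hypercyclic. A space with no hypertransitive operator has the {\it invariant subset property}. It has the {\it invariant subspace property} if each operator leaves invariant some proper non-zero closed subspace. Hypertransitive operators exist on $\ell_1$ by a theorem of Read \cite{read}, and the recent preprint \cite{hilb} gives one on $\ell_2$. Petersson \cite{pet} produces such operators by changing the topology of a Banach space.

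Following Shkarin \cite{sh}, we call $X$ {\it orbital} if it is the linear span of an orbit of some $T\in L(X)$, and {\it strongly orbital} if it is the linear span of a dense orbit. A theorem of Grivaux \cite{gri} implies that countably dimensional normed spaces are strongly orbital. Schenke and Shkarin \cite{ss} found a hypercyclic operator on each countably dimensional metrizable locally convex space.

To state what is proved in \cite{sh}, let the topology of an infinite dimensional space be given by seminorms $0=p_0\leq p_1\leq p_2\leq\dots$, and put $d_n=\dim(\ker p_n/\ker p_{n+1})$. After passing to a subsequence of $\{p_n\}_{n\in\N}$, we are in one of four cases:
\begin{equation}\label{classes}
\begin{array}{ll}
\M_0:&d_n<\infty\ \text{for all } n\in\Z_+;\\
\M_1:&d_0=\infty\ \text{and}\ d_n=0\ \text{for all } n\in\N;\\
\M_2:&d_0=\infty\ \text{and}\ 0<d_n<\infty\ \text{for all } n\in\N;\\
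\M_3:&d_n=\infty\ \text{for all } n\in\Z_+.
\end{array}
\end{equation}
The case depends only on the space, and $\M_j$ also denotes the corresponding class of spaces. By \cite[Theorems 1.5 and 1.7]{sh}, a countably dimensional metrizable locally convex space always carries a hypertransitive operator; it is strongly orbital if it lies outside $\M_2$, and it is not orbital if it lies in $\M_2$.

Much less was known for complete spaces of countable dimension. One of them carries an operator without non-trivial closed invariant subspaces \cite[Theorem 1.14]{sh}. A strongly orbital one was constructed under the Continuum Hypothesis \cite[Theorem 1.15]{sh}, and Question~7.4 of that paper asks for a proof without it.

It is convenient to keep track of the algebraic type of an operator.

\begin{definition}
Linear maps $T:X\to X$ and $S:M\to M$ are {\it similar} if $\Phi T=S\Phi$ for some linear bijection $\Phi:X\to M$. A topological vector space $X$ {\it realizes} $S$ if $S$ is similar to a hypertransitive $T\in L(X)$. A {\it torsion-free map} is a linear map $S$ on a countably dimensional vector space such that $q(S)$ is injective for each non-zero $q\in\K[z]$.
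\end{definition}

A countably dimensional space $X$ can realize only torsion-free maps, because the orbit of a vector in $\ker q(T)$ spans a finite dimensional subspace. Let $S_0$ be multiplication by $z$ on $\K[z]$. Then $X$ is orbital if and only if $S_0$ is similar to a member of $L(X)$. By Lemma~\ref{tuple} below, $X$ is strongly orbital if and only if it realizes $S_0$.

\subsection{Results}

All our results are theorems of ZFC. The first answers \cite[Question 7.4]{sh}.

\begin{theorem}\label{complete}
There is a complete nuclear countably dimensional locally convex space $X$ which realizes every torsion-free map and carries a hypertransitive $T\in GL(X)$. In particular, $X$ is strongly orbital. Up to isomorphism there are exactly $2^{2^{\aleph_0}}$ such spaces.

Furthermore, every complete countably dimensional locally convex space is isomorphic to a complemented subspace of a complete strongly orbital locally convex space.
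\end{theorem}

We derive it from the next theorem, in which the topology of $E$ is arbitrary. For spaces of the form $E^{(\N)}$, complete or not, it settles Questions 7.1 and 7.2 of \cite{sh} and the part of Question 7.3 which concerns invariant subsets.

\begin{theorem}\label{sums}
Let $E$ be a countably dimensional locally convex space and $X=E^{(\N)}$. Then every torsion-free map is similar to a member of $L(X)$. In particular, $X$ is orbital. Moreover, the following are equivalent$:$
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] $E$ has a linearly independent subset which is not closed$;$
\item[\rm(b)] $X$ realizes every torsion-free map$;$
\item[\rm(c)] $X$ is strongly orbital$;$
\item[\rm(d)] $X$ does not have the invariant subset property$;$
\item[\rm(e)] some $T\in L(X)$ has a hypercyclic vector.
\end{itemize}
If they hold, every bijective torsion-free map is similar to a hypertransitive $T\in GL(X)$.
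\end{theorem}

The closest earlier results are the hypercyclic operator on $\ell_1^{(\N)}$ of Bonet, Frerick, Peris and Wengenroth \cite{bfpw} and its extension by Shkarin \cite{sh2} to sums of Fr\'echet spaces and to certain other sums. As in \cite{sh2}, our operators send each summand to the next one, up to a map of finite rank. Those papers rely on convergent series. Such series do not help here, since a convergent sequence in a complete countably dimensional space spans a finite dimensional subspace.

For metrizable spaces we obtain a common strengthening of Theorems 1.5 and 1.7 of \cite{sh}. The obstruction found there turns out to be the only one, whatever map is prescribed.

\begin{theorem}\label{metr}
Let $E$ be a countably dimensional metrizable locally convex space and $S$ be a torsion-free map. Then $E$ fails to realize $S$ if and only if $E\in\M_2$ and $S$ is similar to $S_0$.
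\end{theorem}

Let $\nu(X)$ be the number of isomorphism classes of dense countably dimensional subspaces of a separable infinite dimensional Fr\'echet space $X$. By \cite[Corollary 1.12]{sh}, it equals $1$ on $\M_0\cup\M_1$, equals $3$ on $\M_2$ and is uncountable on $\M_3$. We confirm the value conjectured in \cite[Remark 1.13]{sh}.

\begin{theorem}\label{count}
A separable Fr\'echet space $X\in\M_3$ has $2^{\aleph_0}$ dense countably dimensional subspaces of class $\M_3$, none of which is isomorphic to a subspace of another. Hence $\nu(X)=2^{\aleph_0}$.
\end{theorem}

We do not characterize orbitality among all locally convex spaces. The following examples show that neither of our criteria extends to them. Condition (a) does not make $E$ itself orbital, even if $E$ is complete. Also, Theorem~\ref{metr} fails as soon as $\aleph_1$ seminorms are allowed.

\begin{proposition}\label{limits}
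There are countably dimensional locally convex spaces $E_1$ and $E_2$, each having a non-closed linearly independent subset, such that
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] $E_1$ is complete and every $T\in L(E_1)$ has an eigenvector$;$
\item[\rm(2)] the topology of $E_2$ is generated by $\aleph_1$ linear functionals and every $T\in L(E_2)$ is the sum of a scalar operator and an operator of finite rank.
\end{itemize}
Thus both spaces are non-orbital and have the invariant subspace property.
\end{proposition}

\section{Auxiliary results}

We regard a vector space with a linear map as a $\K[z]$-module, and {\it homomorphism} means module homomorphism. From now on $S:M\to M$ is a torsion-free map. Fix non-zero finitely generated submodules $M_1\subseteq M_2\subseteq\dots$ with union $M$. Since $\K[z]$ is a principal ideal domain, each $M_l$ is free, and we fix a module basis $x_{l,1},\dots,x_{l,r_l}$ of it.

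\begin{lemma}\label{far}
If $l\in\N$ and $L$ is a finite dimensional subspace of $M$, then there is $N\in\N$ such that the vectors $z^nx_{l,i}$ with $n\geq N$ and $i\leq r_l$ are linearly independent modulo $L$.
\end{lemma}

\begin{proof}
The vectors $z^nx_{l,i}$ with $n\in\Z_+$ and $i\leq r_l$ form a Hamel basis of $M_l$, and $L\cap M_l$ lies in the span of finitely many of them.
\end{proof}

We shall use the fact that $q(T)$ has dense range whenever $T$ has a hypercyclic vector and $q$ is a non-zero polynomial. It goes back to Bourdon \cite{bou} and was proved for all topological vector spaces by Wengenroth \cite{wen}.

\begin{lemma}\label{tuple}
Let $T\in L(X)$ and let $\Psi:M\to X$ be a homomorphism. Suppose that for each $l$ the vector $(\Psi x_{l,1},\dots,\Psi x_{l,r_l})$ is hypercyclic for $T\oplus\dots\oplus T$. Then $\Psi m$ is hypercyclic for $T$ for every non-zero $m\in M$.
\end{lemma}

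\begin{proof}
Write $m=\sum_iq_ix_{l,i}$, where not all of the polynomials $q_i$ are zero. The map $(y_i)\mapsto\sum_iq_i(T)y_i$ from $X^{r_l}$ to $X$ is continuous and has dense range. It takes the orbit of $(\Psi x_{l,i})_i$ onto the orbit of $\Psi m$.
\end{proof}

\begin{lemma}\label{indep}
For a countably dimensional locally convex space $E$ the following are equivalent$:$ {\rm(i)} $E$ has a non-closed linearly independent subset$;$ {\rm(ii)} $0$ is in the closure of some Hamel basis of $E;$ {\rm(iii)} $E^{(\N)}$ has a non-closed linearly independent subset.
\end{lemma}

\begin{proof}
Clearly (ii) implies (i) and (iii). Let $Y\subset E$ be linearly independent and $a\in\overline Y\setminus Y$. Deleting finitely many points of $Y$, we may assume that $\K a\cap\spann Y=\{0\}$. Then $Y-a$ is linearly independent and has $0$ in its closure. Extending it to a Hamel basis, we see that (i) implies (ii).

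Assume (iii). By the implication just proved, there is a linearly independent $Y\subset E^{(\N)}$ with $0\in\overline Y$. Denote the components of $y\in E^{(\N)}$ by $y_k$. We claim that there is a map $\kappa:Y\to\N$ such that, for every $k$, the family $(y_k)_{\kappa(y)=k}$ is linearly independent.

Indeed, the exterior product of the vectors of a finite subset of $Y$ is non-zero. Write each factor as the sum of its components and expand. Any non-zero term gives a suitable $\kappa$ on this finite subset. Each $y$ has only finitely many non-zero components, so K\"onig's lemma gives a suitable $\kappa$ on $Y$.

If (ii) fails, there are continuous seminorms $q_k$ on $E$ with $q_k(y_k)\geq1$ whenever $\kappa(y)=k$. Then $y\mapsto\sum_kq_k(y_k)$ is a continuous seminorm on $E^{(\N)}$ which is at least $1$ on $Y$. This contradicts $0\in\overline Y$.
\end{proof}

\subsection{Lemmas on metrizable spaces}

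In the next two lemmas the topology is given by seminorms $0=p_0\leq p_1\leq\dots$, and $p_n^*(f)=\sup\{|f(x)|:p_n(x)\leq1\}$. Let $L$ be a finite dimensional subspace and $e\notin L$. Since $p_m$ is a norm on $L+\K e$ for large $m$, there is a largest $m=m(e,L)\in\Z_+$ with $e\in L+\ker p_m$. By the Hahn--Banach theorem, there is a linear functional $f$ such that
\begin{equation}\label{hb}
p^*_{m+1}(f)<\infty,\qquad f(e)=1,\qquad f|_L=0.
\end{equation}
The following is a variant of \cite[Lemma 2.9]{sh}.

\begin{lemma}\label{basis}
If $E$ is countably dimensional, it has a Hamel basis $\{u_i\}_{i\in\N}$ with coordinate functionals $f_i$ such that $p_{\ell(i)}(u_i)=0$ and $p^*_{\ell(i)+1}(f_i)<\infty$ for some numbers $\ell(i)\in\Z_+$. Consequently, $\ker p_n=\spann\{u_i:\ell(i)\geq n\}$ for each $n$.
\end{lemma}

\begin{proof}
Let $\{e_i\}$ be any Hamel basis. Suppose that the $u_j$ and $f_j$ with $j<i$ are constructed, that they are biorthogonal, and that these $u_j$ span $L=\spann\{e_j:j<i\}$. Put $\ell(i)=m=m(e_i,L)$ and take $f_i$ from (\ref{hb}). Choose $v\in(e_i+L)\cap\ker p_m$ and set $u_i=v-\sum_{j<i}f_j(v)u_j$. Biorthogonality is preserved. If $\ell(j)<m$, then $f_j(v)=0$, and if $\ell(j)\geq m$, then $p_m(u_j)=0$. Hence $p_m(u_i)=0$.
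\end{proof}

We call $\ell(i)$ the {\it level} of $u_i$. There are exactly $d_n$ basis vectors of level $n$.

The next lemma is stated in \cite[Corollary 3.8]{sh}. We need it also when some $d_n$ are finite, so we include a short proof covering all cases. The back-and-forth method is that of \cite{gri,ss}.

\begin{lemma}\label{iso}
Let $E$ and $F$ be countably dimensional subspaces of a Fr\'echet space $X$ such that $\overline{E\cap\ker p_n}=\overline{F\cap\ker p_n}$ for all $n\in\Z_+$. Then $R(E)=F$ for some $R\in GL(X)$.
\end{lemma}

\begin{proof}
Denote the common closure by $X_n$. For an operator $A$, let $\|A\|_n$ be the infimum of those $c$ for which $p_n(Ax)\leq cp_n(x)$ on $X$. Call $A$ {\it elementary} if $Ax=x+f(x)v$, where $f(v)\neq-1$ and, for some $m\in\Z_+$, we have $v\in X_m$ and $p_{m+1}^*(f)<\infty$. Its inverse $x\mapsto x-(1+f(v))^{-1}f(x)v$ is elementary too.

If $n\leq m$, then $v\in X_n\subseteq\ker p_n$. If $n>m$, then $p_n^*(f)<\infty$ and $f$ vanishes on $X_n$. In both cases $A(X_n)\subseteq X_n$ and $\|A\|_n<\infty$. Moreover, $\|A^{\pm1}-I\|_n\to0$ when $f$ is fixed and $v\to0$ in $X_m$. Let $\mathcal R$ be the group generated by the elementary operators. Its members map each $X_n$ and each $\ker p_n$ onto itself.

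Suppose that $R\in\mathcal R$, that $L\subset E$ is a finite dimensional subspace with $R(L)\subset F$, and that $e\in E$ and $k\in\N$. We claim that there is $\widetilde R\in\mathcal R$ such that
$$
\widetilde R|_L=R|_L,\qquad \widetilde Re\in F,\qquad \|\widetilde R^{\pm1}-R^{\pm1}\|_n<2^{-k}\ \ \text{for}\ n\leq k.
$$
We may assume that $e\notin L$. Let $m=m(e,L)$ and let $f$ satisfy (\ref{hb}). Subtracting a vector of $L$, we may assume that $e\in E\cap\ker p_m$, so that $Re\in X_m$. There are $v\in X_m$ arbitrarily close to $0$ with $Re+v\in F$. If $v$ is close enough, then $\widetilde R=AR$ with $Ax=x+f(R^{-1}x)v$ proves the claim.

The same claim holds with $(E,F,R)$ replaced by $(F,E,R^{-1})$. Start from $R=I$ and $L=\{0\}$, and apply the two versions alternately to the vectors of Hamel bases of $E$ and $F$. We get $R_k\in\mathcal R$ and increasing finite dimensional subspaces $L_k$ such that $R_{k+1}=R_k$ on $L_k$, $\bigcup L_k=E$ and $\bigcup R_k(L_k)=F$. The sequences $\{R_k\}$ and $\{R_k^{-1}\}$ are Cauchy in each of the submultiplicative seminorms $\|\cdot\|_n$. Hence they converge to mutually inverse continuous operators, the first of which maps $E$ onto $F$.
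\end{proof}

\begin{lemma}\label{ml}
Let $X$ be a separable Fr\'echet space and $T\in L(X)$. Let $W$ be a $\K[z]$-module with a completely metrizable topology in which addition is continuous and multiplication by each non-zero polynomial is continuous with dense range. Let $\iota:W\to X$ be a continuous homomorphism. Suppose that for all non-empty open $U\subseteq W$ and $V\subseteq X$,
\begin{equation}\label{mix}
T^n\iota(U)\cap V\neq\varnothing\quad\text{for all sufficiently large } n.
\end{equation}
Then there is a homomorphism $\psi:M\to W$ such that $\iota\psi(m)$ is hypercyclic for $T$ for every non-zero $m\in M$.
\end{lemma}

\begin{proof}
By (\ref{mix}), $\iota$ has dense range. Hence so does $q(T)$ for each non-zero polynomial $q$.

Let $Z$ be either $W$ or $X$, and give $\Hom(M_l,Z)$ the topology of pointwise convergence. Any module basis of $M_l$ identifies this space with $Z^{r_l}$. By the elementary divisor theorem, there are a basis $\{b_i\}$ of $M_{l+1}$ and non-zero polynomials $q_i$ such that $\{q_ib_i:i\leq r_l\}$ is a basis of $M_l$. In these bases the restriction map $\Hom(M_{l+1},Z)\to\Hom(M_l,Z)$ is $(y_i)_{i\leq r_{l+1}}\mapsto(q_iy_i)_{i\leq r_l}$. So it is continuous and has dense range.

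Let $\mathcal G_l$ be the set of $\psi\in\Hom(M_l,W)$ for which $\{T^n\iota\psi:n\in\Z_+\}$ is dense in $\Hom(M_l,X)$. For a non-empty open $V\subseteq\Hom(M_l,X)$, the set of $\psi$ such that $T^n\iota\psi\in V$ for some $n$ is open, and by (\ref{mix}) it is dense. By the Baire theorem, $\mathcal G_l$ is a dense $G_\delta$ set. In particular, it is completely metrizable.

By the previous paragraph and the density of the ranges of the restriction maps, restriction takes $\mathcal G_{l+1}$ onto a dense subset of $\mathcal G_l$. The abstract Mittag-Leffler theorem \cite{arens} says that an inverse sequence of non-empty completely metrizable spaces and continuous maps with dense ranges has a non-empty limit. Thus there is $\psi:M\to W$ with $\psi|_{M_l}\in\mathcal G_l$ for all $l$. Now apply Lemma~\ref{tuple} to $\iota\psi$.
\end{proof}

\section{Proof of Theorem~\ref{sums}}

Fix a Hamel basis $\{a_j\}_{j\in\N}$ of $E$. If (a) holds, use Lemma~\ref{indep} to choose it with $0$ in its closure. Put $\Lambda=\Z$ if $S$ is bijective and $\Lambda=\Z_+$ otherwise. For $k\in\Lambda$, let $H_k$ be a closed complement in $E$ of $\spann\{a_j:j\leq|k|\}$. Note that $H_0=E$.

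Let $G$ be the set of rational linear combinations of a Hamel basis of $M$, where for $\K=\C$ rational means belonging to $\Q+i\Q$. This countable set is dense in $M$ for every vector topology. Let $D$ be the countable set of pairs $d=(l,g)$ with $l\in\N$ and $g\in G^{r_l}$. For such $d$ we write $r_d=r_l$, $x_{d,i}=x_{l,i}$ and $g_{d,i}=g_i$.

We index the summands of $X$ by the triples $(d,i,k)$ with $d\in D$, $i\leq r_d$ and $k\in\Lambda$, and let $J_{d,i,k}:E\to X$ be the canonical embeddings. The plan is to identify $X$ with $M$ so that the vectors $J_{d,i,0}a_j$ become differences $z^nx_{d,i}-g_{d,i}$.

\subsection{A linear bijection of $X$ onto $M$}

Enumerate $D\times\N$ as $\{(d_s,j_s)\}_{s\in\N}$ so that $(d,j)$ always precedes $(d,j+1)$. We construct inductively numbers $n(d,j)\in\N$, and with them the vectors
\begin{equation}\label{y}
y_{d,i,j}=z^{n(d,j)}x_{d,i}-g_{d,i}\qquad(i\leq r_d),
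\end{equation}
as well as finite dimensional subspaces $\{0\}=L_0\subset L_1'\subset L_1\subset L_2'\subset L_2\subset\dots$ of $M$.

At step $s$ let $(d,j)=(d_s,j_s)$, and let $(i,k)$ range over the pairs with $i\leq r_d$, $k\in\Lambda$ and $|k|<j$. Choose a finite dimensional $L_s'$ which strictly contains $L_{s-1}$ and contains all the vectors $z^kg_{d,i}$ and $z^ky_{d,i,j'}$ with $j'<j$. By Lemma~\ref{far}, we can take $n(d,j)$ so large that the vectors $z^{n(d,j)+k}x_{d,i}$ are linearly independent modulo $L_s'$. Then
\begin{equation}\label{free}
\text{the vectors $z^ky_{d,i,j}$ are linearly independent modulo $L_s'$.}
\end{equation}
Let $L_s$ be the span of these vectors and $L'_s$. This finishes step $s$.

Define linear maps $Q_{d,i}:E\to M$ by $Q_{d,i}a_j=y_{d,i,j}$. On the subspace $X^0=\sum J_{d,i,k}(H_k)$ of $X$, define a linear map $\Phi$ by
\begin{equation}\label{Phi}
\Phi J_{d,i,k}e=z^kQ_{d,i}e\qquad(e\in H_k).
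\end{equation}
We claim that
\begin{equation}\label{layer}
\text{for each non-zero $x\in X^0$ there is $s$ such that $\Phi x\in L_s\setminus L_s'$.}
\end{equation}
Consider a non-zero component $J_{d,i,k}e$ of $x$. Write $e=c_1a_1+\dots+c_ja_j$ with $c_j\neq0$. Since $e\in H_k$, we have $j>|k|$. Attach to this component the number $t$ for which $(d_t,j_t)=(d,j)$. By the choice of $L_t'$,
$$
\Phi J_{d,i,k}e\in c_jz^ky_{d,i,j}+L_t'\subseteq L_t.
$$
Let $s$ be the largest number attached to a component of $x$. The components with $t<s$ are mapped into $L_s'$. Those with $t=s$ have the same $(d,j)$ and different pairs $(i,k)$. Hence (\ref{layer}) follows from (\ref{free}).

By (\ref{layer}), $\Phi$ is injective. Pick $b_s\in L_s'\setminus L_{s-1}$ for each $s$. A non-trivial linear combination of these vectors lies in one of the sets $L_s'\setminus L_{s-1}$, and therefore outside $\Phi(X^0)$. So $\Phi(X^0)$ has codimension $\aleph_0$ in $M$. The codimension of $X^0$ in $X$ is also $\aleph_0$. Thus $\Phi$ extends to a linear bijection $\Phi:X\to M$. We put $T=\Phi^{-1}S\Phi$.

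\subsection{Continuity and hypertransitivity}

By (\ref{Phi}),
$$
TJ_{d,i,k}e=J_{d,i,k+1}e\qquad\text{for } e\in H_k\cap H_{k+1}.
$$
So $TJ_{d,i,k}$ is continuous on a closed subspace of finite codimension in $E$, and hence on $E$. By the definition of the direct sum topology, $T\in L(X)$. If $\Lambda=\Z$, the same identity shows that $T^{-1}$ is continuous on every summand, and $T\in GL(X)$. This proves the first assertion of the theorem.

Assume (a), and let $d=(l,g)\in D$. Since $H_0=E$, formulas (\ref{y}) and (\ref{Phi}) give
$$
T^{n(d,j)}\Phi^{-1}x_{l,i}=\Phi^{-1}g_i+J_{d,i,0}a_j\qquad\text{for all $j\in\N$ and $i\leq r_l$.}
$$
The map $e\mapsto(J_{d,i,0}e)_i$ from $E$ to $X^{r_l}$ is continuous, and $0$ is in the closure of $\{a_j\}$. Therefore $(\Phi^{-1}g_i)_i$ is in the closure of the orbit of $(\Phi^{-1}x_{l,i})_i$ under $T\oplus\dots\oplus T$. As $g\in G^{r_l}$ is arbitrary, this orbit is dense. By Lemma~\ref{tuple}, $T$ is hypertransitive. We have proved that (a) implies (b), and also the last assertion of the theorem.

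The implications (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e) are clear. A dense orbit in $X$ is linearly independent, since otherwise its span would be finite dimensional. It is countable, so it is not closed. Hence (e) implies (a) by Lemma~\ref{indep}.\qed

\section{Proof of Theorem~\ref{complete}}\label{s4}

We need a complete space satisfying (a), and a K\"othe sequence space of a classical kind will do. Let $\I$ be an ideal of subsets of $\N$ which contains the finite sets and does not contain $\N$. Assume that $\I$ is {\it tall}, that is, every infinite subset of $\N$ contains an infinite member of $\I$. The sets of density zero form such an ideal. So does every maximal ideal containing the finite sets.

A {\it weight} is a sequence $w$ of non-negative numbers with $\{n:w_n\neq0\}\in\I$. Let $\phi_\I$ be the space of finitely supported sequences, with unit vectors $e_n$, topologized by the directed family of seminorms
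$$
p_w(x)=\sum_{n=1}^\infty w_n|x_n|,\qquad\text{where $w$ is a weight.}
$$

\begin{lemma}\label{kothe}
The space $\phi_\I$ is complete and nuclear. For $B\subseteq\N$, the closure of $\{e_n:n\in B\}$ contains $0$ if and only if $B\notin\I$.
\end{lemma}

\begin{proof}
A Cauchy net $\{x^\alpha\}$ converges coordinatewise to some $x\in\K^\N$. For each weight $w$ we have $p_w(x-x^\alpha)\leq\liminf_\beta p_w(x^\beta-x^\alpha)$. Hence $p_w(x-x^\alpha)\to0$ and $p_w(x)<\infty$. If the support of $x$ were infinite, it would contain an infinite $A\in\I$. The weight equal to $1/|x_n|$ on $A$ and to $0$ elsewhere would then give $p_w(x)=\infty$. Thus $x\in\phi_\I$, and the space is complete.

If $w$ is a weight, so is $\{2^nw_n\}$. Nuclearity follows from the Grothendieck--Pietsch criterion \cite[6.1.2]{pie}.

If $B\in\I$, its indicator is a weight $w$ with $p_w(e_n)=1$ for $n\in B$. If $B\notin\I$, every weight vanishes at some point of $B$.
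\end{proof}

Taking $B=\N$, we see that $\phi_\I$ satisfies (a). Countable direct sums preserve completeness and nuclearity \cite[II.6.2 and III.7.4]{sch}. By Theorem~\ref{sums}, $X=\phi_\I^{(\N)}$ realizes every torsion-free map. Multiplication by $z$ on $\K[z,z^{-1}]$ yields a hypertransitive $T\in GL(X)$.

By Lemma~\ref{kothe}, different ideals give different topologies on the same vector space $X$. There are $2^{2^{\aleph_0}}$ maximal ideals containing the finite sets, and only $2^{\aleph_0}$ linear bijections of $X$. So we obtain $2^{2^{\aleph_0}}$ isomorphism classes. There cannot be more, because a seminorm on a countably dimensional space is determined by its values on the rational combinations of a Hamel basis.

Finally, let $Y$ be any complete countably dimensional locally convex space. Then $(Y\times\phi_\I)^{(\N)}$ is complete, contains a complemented copy of $Y$, and is strongly orbital by Theorem~\ref{sums}.\qed

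\section{Proof of Theorem~\ref{metr}}

A space of class $\M_2$ is not orbital \cite[Theorem 1.7]{sh}, so it does not realize $S_0$. We prove that $E$ realizes $S$ in all other cases. The operators used below are shifts of the kinds used in \cite{bp,ss,sh}. The new step is to embed the prescribed module $M$.

Choose the seminorms as in (\ref{classes}) and extend them to the completion $X$ of $E$. Kernels are now taken in $X$. It suffices to find $T\in L(X)$ and a homomorphism $\Psi:M\to X$ such that
\begin{align}
&\text{$\Psi m$ is hypercyclic for $T$ for each non-zero $m\in M$;}\label{g1}\\
&\overline{\Psi(M)\cap\ker p_n}=\overline{E\cap\ker p_n}\quad\text{for each } n\in\Z_+.\label{g2}
\end{align}
Indeed, $\Psi$ is then injective, and Lemma~\ref{iso} provides $R\in GL(X)$ with $R(E)=\Psi(M)$. The restriction of $R^{-1}TR$ to $E$ is hypertransitive and similar to $S$.

Take $u_i$, $f_i$ and $\ell(i)$ from Lemma~\ref{basis}, and extend the $f_i$ to $X$ by continuity.

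\begin{lemma}\label{shift}
Let $\pi$ map a set $A\subseteq\N$ into $\N$. Suppose that for each $n\in\N$ there is $m(n)$ such that $\ell(\pi(i))<n$ implies $\ell(i)<m(n)$. Then there are $\epsilon_i>0$ such that, whenever $0<c_i\leq\epsilon_i$, the map $Bx=\sum_{i\in A}c_if_i(x)u_{\pi(i)}$ on $E$ extends to an operator on $X$ satisfying $p_n(Bx)\leq C_np_{m(n)}(x)$ for some constants $C_n$.
\end{lemma}

\begin{proof}
Choose $\epsilon_i$ with $\epsilon_i\,p^*_{\ell(i)+1}(f_i)\,p_i(u_{\pi(i)})\leq2^{-i}$. If $p_n(u_{\pi(i)})\neq0$, then $\ell(i)+1\leq m(n)$. So the inequality holds on $E$ with $C_n=\sum_{i\in A}\epsilon_i\,p^*_{\ell(i)+1}(f_i)\,p_n(u_{\pi(i)})$, which is finite.
\end{proof}

\subsection{The case $E\in\M_1$}

All levels are $0$. By Lemma~\ref{shift} with $m(n)=1$, there are $B\in L(X)$ vanishing on $\ker p_1$ and a Hamel basis $\{w_k\}_{k\in\Z_+}$ of $E$, consisting of multiples of the $u_i$, such that $Bw_0=0$ and $Bw_{k+1}=w_k$.

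We use \cite[Theorem 2.2]{bm}: if the union of the spaces $B^n(X)\cap\ker B^n$ spans a dense subspace, then $T=I+B$ is mixing. Here the span contains $E$, and mixing means that (\ref{mix}) holds for $W=X$ and $\iota=I$. In particular, $T$ has a hypercyclic vector, so non-zero polynomials in $T$ have dense range.

Lemma~\ref{ml} gives $\Psi$ satisfying (\ref{g1}). Thus $\Psi(M)$ is dense. Since $T$ fixes every vector of $\ker p_1$, we have $\Psi(M)\cap\ker p_1=\{0\}=E\cap\ker p_1$. Hence (\ref{g2}) holds.

\subsection{Formal series}

In the remaining cases let $W$ be the space of formal series $\sum a_iu_i$ having finitely many non-zero terms of each level. Let $W_n$ consist of the series with no non-zero terms of level less than $n$. We give $W$ the group topology in which the $W_n$ form a base of open neighbourhoods of $0$. It is a countable product of discrete spaces and so is completely metrizable.

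Each of these series converges in $X$. Summation is a continuous linear map $\iota:W\to X$ with $f_i(\iota a)=a_i$. It follows that
$$
\iota^{-1}(\ker p_n)=W_n\qquad\text{and}\qquad\overline{\iota(W_n)}=\overline{E\cap\ker p_n}.
$$
A dense subset of $W$ meets the open set $W_n$ in a dense subset of $W_n$. Therefore
\begin{equation}\label{dense}
\text{$\Psi=\iota\psi$ satisfies (\ref{g2}) whenever $\psi:M\to W$ has dense range.}
\end{equation}

\subsection{The case $E\in\M_0\cup\M_3$}

Put $J=\{1\}$ if $E\in\M_0$ and $J=\N$ if $E\in\M_3$. Index the basis by the pairs $(k,j)\in\Z_+\times J$. In the second case do this so that $k$ is the level. Lemma~\ref{shift} applies to the map $(k+1,j)\mapsto(k,j)$. After rescaling the basis, we obtain $T\in L(X)$ and a basis $\{w_{k,j}\}$ with $Tw_{0,j}=0$ and $Tw_{k+1,j}=w_{k,j}$.

This basis identifies $W$ with $V^{\Z_+}$, where $V$ is the discrete space of finitely supported functions $J\to\K$. Let $z$ act on $V^{\Z_+}$ as the backward shift. Then $\iota$ is a homomorphism.

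Let $\Gamma\subset V$ be the countable set of functions with rational values. There is a linear map $\lambda:M\to V$ with the following property: for all $l,s\in\N$ and every array $(v_{i,k})$ in $\Gamma$, there is $n$ such that
$$
\lambda(z^{n+k}x_{l,i})=v_{i,k}\qquad(1\leq i\leq r_l,\ \ 0\leq k<s).
$$
Indeed, there are countably many requirements. If $\lambda$ is already defined on a finite dimensional subspace, Lemma~\ref{far} lets us meet the next requirement by extending $\lambda$ to a larger finite dimensional subspace. At the end we extend $\lambda$ to $M$ arbitrarily.

The formula $\psi(m)=\{\lambda(z^km)\}_{k\in\Z_+}$ defines a homomorphism $\psi:M\to W$. For each $l$, the closure of the orbit of $(\psi x_{l,i})_i$ in $W^{r_l}$ contains $(\Gamma^{\Z_+})^{r_l}$. Since $\iota(\Gamma^{\Z_+})$ is dense in $X$, Lemma~\ref{tuple} gives (\ref{g1}) for $\Psi=\iota\psi$. The closure of $\psi(M)$ is a linear subspace containing $\Gamma^{\Z_+}$, so it equals $W$. Now (\ref{g2}) follows from (\ref{dense}).

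\subsection{The case $E\in\M_2$}

Index the basis by $\Z$ so that the vectors of level $0$ are those with non-negative indices. Each positive level is finite, so Lemma~\ref{shift} applies to the map $k\mapsto k+1$. Taking the $c_k$ with $k\geq0$ small enough and rescaling the basis, we obtain $T\in L(X)$ and a basis $\{w_k\}_{k\in\Z}$ such that
$$
Tw_k=w_{k+1}\ \ \text{for } k\in\Z,\qquad w_k\to0\ \ \text{as } k\to+\infty.
$$
Writing $z^k$ for $w_k$ identifies $W$ with the field of formal Laurent series $\sum_{k\leq k_0}a_kz^k$. The degree of a series is the largest $k$ with $a_k\neq0$, and a sequence tends to $0$ in $W$ exactly when the degrees tend to $-\infty$. Non-zero polynomials act on $W$ as homeomorphisms, and $\iota$ is a homomorphism.

Let us check (\ref{mix}). There are Laurent polynomials $a$ and $b$ with $a\in U$ and $\iota b\in V$. For large $n$ we have $a+z^{-n}b\in U$, while
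$$
T^n\iota(a+z^{-n}b)=\iota(z^na)+\iota b\to\iota b.
$$
Thus Lemma~\ref{ml} gives a homomorphism $\psi:M\to W$ for which $\Psi=\iota\psi$ satisfies (\ref{g1}). In particular, $\psi$ is injective.

Suppose that $\psi(M)\setminus\{0\}$ has an element $a$ of least degree. Cancelling leading terms one after another, we see that each element of $\psi(M)$ is a polynomial multiple of $a$. Then $S$ is similar to $S_0$, which is the excluded case. Hence the degrees of the non-zero elements of $\psi(M)$ are unbounded below. As $\psi(M)$ is a submodule, it has elements of every integer degree. Cancelling leading terms again, we conclude that $\psi(M)$ is dense in $W$. By (\ref{dense}), condition (\ref{g2}) holds.\qed

\section{Proof of Theorem~\ref{count}}

As in \cite[Section 2.1]{sh}, we distinguish spaces by how small one seminorm is, compared with the next, on subspaces of a given finite codimension. To get continuum many spaces we work with finite dimensional blocks.

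Choose seminorms as in (\ref{classes}) and a countably dimensional subspace of $X$ on which all $d_n$ are still infinite. Lemma~\ref{basis}, rescaling and the Hahn--Banach theorem give a biorthogonal system of vectors $u_{n,k}\in\ker p_n$ and functionals $f_{n,k}\in X'$, where $n,k\in\N$, such that $|f_{n,k}|\leq p_{n+1}$. Fix a bijection $j\mapsto(\alpha(j),\beta(j))$ of $\N$ onto $\N^2$.

We construct numbers $1=\epsilon_1\geq\epsilon_2\geq\dots>0$ and subspaces $V_j$. Given $\epsilon_j$, for $2^{j-1}\leq k<2^j$ put
$$
y_k=\sum_{n\geq\alpha(j)}c_{n,k}u_{n,k},\qquad\text{where } c_{n,k}>0.
$$
The series converges for any coefficients, and $p_n(y_k)$ depends only on the $c_{m,k}$ with $m<n$. So we can choose the coefficients one by one in such a way that
\begin{equation}\label{c1}
p_n(y_k)\leq2^{-k}\epsilon_jf_{n,k}(y_k)\qquad\text{for all } n\in\N.
\end{equation}
Let $V_j$ be the span of these $y_k$. It has dimension $2^{j-1}$, it lies in $\ker p_{\alpha(j)}$, and $p_{\alpha(j)+1}$ is a norm on it. Choose $\epsilon_{j+1}\in(0,\epsilon_j]$ with
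\begin{equation}\label{c2}
j\,\epsilon_{j+1}\,p_j(y)\leq p_{\alpha(j)+1}(y)\qquad\text{for } y\in V_j.
\end{equation}
For a finite sum $y=\sum t_ky_k$ we have $|t_k|f_{n,k}(y_k)=|f_{n,k}(y)|\leq p_{n+1}(y)$. Hence (\ref{c1}) gives
\begin{equation}\label{c3}
p_n(y)\leq\epsilon_{j+1}\,p_{n+1}(y)\qquad\text{for $n\in\N$ and } y\in\sum_{i>j}V_i.
\end{equation}

By \cite[Corollary 2.7]{sh}, there is a dense countably dimensional subspace $F$ of $X$ with $F\cap\ker p_1=\{0\}$. For an infinite $A\subseteq\N$ let
$$
Y_A=\sum_{\beta(j)\in A}V_j\qquad\text{and}\qquad E_A=F+Y_A.
$$
Then $E_A$ is dense and countably dimensional, and $E_A\cap\ker p_1=Y_A$. For each $n\in\N$ it contains infinitely many $V_j$ with $\alpha(j)=n$. Hence $E_A\in\M_3$.

Suppose that $A\setminus B$ is infinite and that $R:E_A\to E_B$ is an isomorphic embedding. We can choose successively $m,n,s\in\N$, and then $C>0$, such that for all $y\in E_A$,
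$$
p_1(Ry)\leq Cp_m(y),\qquad p_{m+1}(y)\leq Cp_n(Ry),\qquad p_{n+1}(Ry)\leq Cp_s(y).
$$
Take $j>\max\{s,C^2\}$ with $\alpha(j)=m$ and $\beta(j)\in A\setminus B$. The first inequality gives $R(V_j)\subseteq Y_B\subseteq\sum_{i\neq j}V_i$. Since $\dim V_j>\sum_{i<j}\dim V_i$, there is a non-zero $y\in V_j$ with $Ry\in\sum_{i>j}V_i$. By (\ref{c3}) and (\ref{c2}),
$$
0<p_{m+1}(y)\leq C\epsilon_{j+1}p_{n+1}(Ry)\leq C^2\epsilon_{j+1}p_j(y)\leq\frac{C^2}{j}\,p_{m+1}(y),
$$
which is impossible.

It remains to let $A$ run through a family of $2^{\aleph_0}$ infinite subsets of $\N$ with pairwise finite intersections. The bound $\nu(X)\leq2^{\aleph_0}$ holds because $X$ has only $2^{\aleph_0}$ countable subsets.\qed

\section{Proof of Proposition~\ref{limits}}

(1) Let $E_1=\phi_\I$, where $\I$ is a maximal ideal containing the finite sets. By Lemma~\ref{kothe}, $E_1$ is complete and $\{e_n\}$ is not closed. Suppose that no $e_n$ is an eigenvector of $T\in L(E_1)$. Then for each $n$ we can pick $\sigma(n)\neq n$ in the support of $Te_n$.

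Since $\sigma$ has no fixed points, $\N$ splits into three sets $B$ with $\sigma(B)\cap B=\varnothing$, see \cite{be}. One of them, say $B$, is not in $\I$. By maximality, the indicator $w$ of $\N\setminus B$ is a weight. We have $p_w(Te_n)>0$ for all $n\in B$. On the other hand, $p_w(Tx)\leq p_v(x)$ for some weight $v$ and all $x$, and $v_n=0$ for some $n\in B$. This is a contradiction.

\smallskip
(2) We use algebraic independence, as is customary in constructions of rigid abelian groups. Choose numbers $t_{\alpha,n}\in\K$, for $\alpha<\omega_1$ and $n\in\N$, which are algebraically independent over $\Q$ and satisfy $|t_{\alpha,n}|\leq1/n$. Include them in a transcendence basis $\mathcal B$ of $\K$ over $\Q$.

Let $E_2$ be the space of finitely supported sequences. Give it the topology generated by the coordinate functionals and the functionals $f_\alpha$ with $f_\alpha(e_n)=t_{\alpha,n}$. Then $e_n\to0$, so $\{e_n\}$ is not closed.

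Let $T\in L(E_2)$ and write $Te_n=\sum_mT_{m,n}e_m$. There are only countably many entries. So there is $\alpha$ such that all of them are algebraic over the field generated by $\mathcal B\setminus\{t_{\alpha,m}:m\in\N\}$. The continuous functional $f_\alpha\circ T$ is a linear combination of the generating functionals. Hence there are $N\in\N$ and scalars $c_\beta$, of which only finitely many are non-zero, such that
$$
\sum_mT_{m,n}t_{\alpha,m}=\sum_\beta c_\beta t_{\beta,n}\qquad\text{for } n>N.
$$
Let $\mathbb F$ be the field of scalars algebraic over the field generated by $\mathcal B\setminus\{t_{\alpha,m}:m>N\}$. Increasing $N$, we may assume that all $c_\beta$ lie in $\mathbb F$. The number $1$ and the numbers $t_{\alpha,m}$ with $m>N$ are linearly independent over $\mathbb F$, and all the other numbers in the last display belong to $\mathbb F$. Comparing coefficients, we get $T_{m,n}=c_\alpha\delta_{m,n}$ for $m,n>N$. Thus $T-c_\alpha I$ has finite rank.

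\smallskip
On either space every operator has an eigenvector. Hence it has a one-dimensional invariant subspace and is not similar to $S_0$.\qed

\section{Open problems}

Questions 7.1--7.3 of \cite{sh} remain open for general locally convex spaces. By Theorem~\ref{complete}, complete strongly orbital spaces cannot be described by forbidding certain complemented subspaces. We single out two special cases.

The space $\phi_\I^{(\N)}$ is itself of the form $\phi_{\mathcal J}$, where $\mathcal J$ consists of the subsets of $\N\times\N$ whose vertical sections all lie in $\I$. So the spaces of Section~\ref{s4} include both strongly orbital and non-orbital ones.

\begin{question}
For which tall ideals $\I$ is $\phi_\I$ orbital, and for which is it strongly orbital?
\end{question}

Theorem~\ref{sums} decides the invariant subset property for $E^{(\N)}$. It leaves the invariant subspace property undecided when all linearly independent subsets of $E$ are closed.

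\begin{question}
For which countably dimensional locally convex spaces $E$ does $E^{(\N)}$ have the invariant subspace property?
\end{question}

\end{document}
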